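\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\bbL}{{\mathbb L}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\ci}{{\rm ci}}
\newcommand{\un}{{\rm un}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Interpolation determines the nice infinitary logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{soft model theory, infinitary logic, interpolation,
characterization theorems, chain models}
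\subjclass[2020]{Primary 03C95; Secondary 03C75, 03C40}

\begin{abstract}
For $\kappa=\beth_\kappa$, Shelah found a logic $\bbL^1_\kappa$ with Craig
interpolation between $\bbL_{<\kappa,\aleph_0}$ and $\bbL_{<\kappa,<\kappa}$.
We prove that there is no other. This gives a negative answer to his question
on interpolation together with the upward L\"owenheim--Skolem--Tarski theorem.
We also remove the fixed point hypothesis from the existence theorem: for every
uncountable strong limit $\kappa$ there is a least logic with interpolation in
this interval. If moreover $\cf(\kappa)=\aleph_0$, there is a logic with
interpolation between $\bbL_{\kappa^+,\aleph_0}$ and $\bbL_{\kappa^+,\kappa}$,
which solves another of his problems. Under GCH we determine all the cardinals
for which the interval contains a logic with interpolation.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
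\medskip

\noindent \S0\quad Introduction for non-logicians

\noindent \S1\quad Introduction and preliminaries

\noindent \S2\quad The logic $\bbL^\ci_\kappa$

[Sentences which do not notice an $\omega$-filtration of the model have
interpolation.]

\noindent \S3\quad Serious consequences of interpolation

[Interpolation forces a strong undefinability of well ordering and a covering
property. Minimality and uniqueness follow.]

\noindent \S4\quad Every Craig logic is strong

[The upward LST theorem fails. What remains open.]

\section{Introduction for non-logicians}

A logic tells us which properties of structures, such as groups or graphs,
count as expressible. First order logic uses finite conjunctions and quantifies
over finitely many elements at a time. The logic $\bbL_{\lambda,\theta}$ allows
conjunctions of fewer than $\lambda$ formulas and quantifies over fewer than
$\theta$ elements at a time. Long conjunctions let us say that a group is
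torsion. Long quantifiers let us say that an order is a well ordering.

One test of whether a logic is well balanced is \emph{interpolation}:
\begin{enumerate}
\item[$\boxplus$] whenever one sentence implies another, the implication passes
through a third sentence which uses only the symbols common to the two.
\end{enumerate}
First order logic passes this test and very few other logics do. With long
conjunctions alone there are in general too few sentences to serve in the
middle. Long quantifiers supply the missing sentences, but they create new
implications, and the test fails again.

Shelah discovered a point of balance between these two logics. We show that it
is the only one: every weaker logic in the interval fails the test, and so does
every stronger or incomparable one. The logic at this point also has a simple
description. Write a structure as a countable increasing union of sets, and let
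each long quantifier see only tuples lying in one of those sets. We keep
exactly the sentences whose truth is never changed by doing this.

\section{Introduction and preliminaries}

\subsection{Aims}

As in \cite{Sh}, for an uncountable cardinal $\kappa$ let
\[
\bbL^{-1}_\kappa=\bigcup_{\lambda<\kappa}\bbL_{\lambda^+,\aleph_0},\qquad
\bbL^0_\kappa=\bigcup_{\lambda<\kappa}\bbL_{\lambda^+,\lambda^+}.
\]

\begin{definition}\label{craig}
A \emph{$\kappa$-Craig logic} is a logic $\cL$ which is closed under negation
and binary conjunction, satisfies $\bbL^{-1}_\kappa\le\cL\le\bbL^0_\kappa$, and
has interpolation.
\end{definition}

Shelah proved that for $\kappa=\beth_\kappa$ his logic $\bbL^1_\kappa$ is a
$\kappa$-Craig logic \cite[2.15, 3.13]{Sh}. He characterized it twice, each
time by a property suggested by its construction. It is maximal with a strong
undefinability of well ordering \cite[3.4]{Sh}. It is minimal among the
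suitably closed logics which express a certain covering property
\cite[3.10]{Sh}. He left two problems on interpolation in such intervals.
\begin{enumerate}
\item[$\bullet_1$] \cite[Problem 1.4]{Sh} For $\kappa$ a singular strong limit
of cofinality $\aleph_0$, does some logic between $\bbL_{\kappa^+,\aleph_0}$
and $\bbL_{\kappa^+,\kappa}$ have interpolation?
\item[$\bullet_2$] \cite[Question 1.7]{Sh} For $\kappa=\beth_\kappa$, does some
$\kappa$-Craig logic satisfy the upward L\"owenheim--Skolem--Tarski (LST)
theorem?
\end{enumerate}

The closest later work is the following; see also the survey \cite{Va}.
D\v{z}amonja and V\"a\"an\"anen \cite{DV} gave a partial solution of
$\bullet_1$ by Karp's chain logic, whose interpolation theorem is due to
Cunningham \cite{Cu}. That logic changes the notion of model and of
isomorphism. V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV} generalized Shelah's
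game, showed that for $\kappa=\beth_\kappa$ the resulting logics coincide with
$\bbL^1_\kappa$, and gave another Lindstr\"om theorem for it. Kivim\"aki,
V\"a\"an\"anen and Villaveces \cite{KVV} found a sublogic with a generative
syntax, which lacks interpolation.

\subsection{What is achieved}

\begin{theorem}\label{A}
If $\kappa=\beth_\kappa$, then $\bbL^1_\kappa$ is, up to equivalence, the only
$\kappa$-Craig logic.
\end{theorem}

So inside the interval the special hypotheses of both characterizations follow
from interpolation. For existence and minimality we do not need a fixed point.

\begin{theorem}\label{B}
For every uncountable strong limit $\kappa$ there is a least $\kappa$-Craig
logic. It is nice, and consists of the chain independent sentences of
$\bbL^0_\kappa$ (Definition \ref{ci}).
\end{theorem}

\begin{theorem}\label{C}
If $\kappa$ is a singular strong limit of cofinality $\aleph_0$, then the chain
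independent sentences of $\bbL_{\kappa^+,\kappa}$ form a nice logic which
contains $\bbL_{\kappa^+,\aleph_0}$ and has interpolation.
\end{theorem}

\begin{theorem}\label{D}
Assume GCH and let $\kappa$ be uncountable. A $\kappa$-Craig logic exists iff
$\kappa$ is not the successor of a cardinal of uncountable cofinality.
\end{theorem}

Theorem \ref{C} answers $\bullet_1$ positively. The answer to $\bullet_2$ is
negative, see \ref{up} and \ref{updisc}. We do not know whether uniqueness
holds in Theorem \ref{B} when $\kappa<\beth_\kappa$, or in Theorem \ref{C}.

\subsection{Where the ideas come from}

Chain satisfaction is Karp's, and chain independent sentences were singled out
in \cite{DV}. Our interpolants are built from approximations to game formulas,
as in Vaught \cite{Vt}. The function $h$ in \ref{plus} is Shelah's device of
postponing obligations, and composing such delays is close to \cite{VV}. Taking
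a union of $\omega$ successive enlargements to gain invariance is the classical
proof of invariant separation; for singular cardinals see \cite{DM}.

Claim \ref{nowo} and Conclusion \ref{succ} are in the line of the classical
counterexamples \cite{Ma,Gr,GH}, and we claim no novelty for them. The proofs
of \ref{min} and \ref{max} adapt those of Shelah's two characterizations, the
second going back to Lindstr\"om \cite{Li}. The main new step is
\ref{engine}--\ref{cover}, where the hypotheses of those arguments are
extracted from interpolation. Shelah's theorem itself is used only to identify
the unique logic with $\bbL^1_\kappa$.

\subsection{Preliminaries}

A \emph{logic} is as in \cite[1.9]{Sh}: satisfaction respects isomorphisms,
renamings and reducts. Symbols have finite arity, and models are non-empty and
one-sorted. A logic is \emph{nice} \cite[1.12]{Sh} if it contains the atomic
formulas and is closed under $\neg,\wedge,\exists x$, relativization, and
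substitution of atomic formulas with parameters. \emph{Interpolation} means: if
$\varphi_\ell\in\cL(\tau_\ell)$ and $\varphi_1\models\varphi_2$, then
$\varphi_1\models\chi\models\varphi_2$ for some
$\chi\in\cL(\tau_1\cap\tau_2)$.

A class of $\tau$-models is \emph{projective} in $\cL$ if it is the class of
$\tau$-reducts of the models of an $\cL$-sentence. No new elements are allowed.
In a $\kappa$-Craig logic, by renaming and interpolation, any two disjoint
projective classes are separated by a sentence. We identify each sentence of
such a logic with an equivalent sentence of $\bbL^0_\kappa$. The latter
mentions only a set $\tau$ of fewer than $\kappa$ symbols, and by separation it
is equivalent to a sentence of $\cL(\tau)$.

Infinitary formulas are built with $\neg$, $\bigwedge$ and $\exists\bar x$. We
write $M\prec_\lambda N$ if $M$ is an elementary submodel of $N$ for the
formulas of $\bbL_{\lambda^+,\lambda^+}$ with at most $\lambda$ free variables.
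We write $(M,\bar a)\equiv^\lambda_\gamma(N,\bar b)$, for tuples of length
$<\lambda^+$, if they satisfy the same formulas of $\bbL_{\infty,\lambda^+}$ of
quantifier rank $\le\gamma$. A block of quantifiers counts once. The following
is standard, see \cite{Di}.

\begin{fact}\label{facts}
Let $\lambda$ be infinite and let the vocabulary have size $\le\lambda$.

\noindent 1) If $X\subseteq N$ and $|X|\le\rho=\rho^\lambda$, with $\rho$
infinite, then some $M\prec_\lambda N$ of cardinality $\le\rho$ contains $X$.

\noindent 2) The relation $\prec_\lambda$ is transitive. If $M_0\subseteq M_1$
are both $\prec_\lambda N$, then $M_0\prec_\lambda M_1$. The union of a chain
of $\prec_\lambda$-submodels of $N$, of cofinality $>\lambda$, is
$\prec_\lambda N$.

\noindent 3) If $M\prec_\lambda N$ and $\|M\|\le\lambda$, then $M=N$.

\noindent 4) The relation $\equiv^\lambda_\gamma$ is characterized by the
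Ehrenfeucht--Fra\"iss\'e game with moves of size $\le\lambda$ and clock
$\gamma$. It has at most $\rho=\beth_{\gamma+1}(\lambda)$ classes, each defined
by a formula of $\bbL_{\rho^+,\lambda^+}$. Every sentence of
$\bbL_{\lambda^+,\lambda^+}$ has quantifier rank $<\lambda^+$.

\noindent 5) For $\beta<\lambda^+$, the statement that a definable set is well
ordered in type $\beta$ can be expressed in $\bbL_{\lambda^+,\aleph_0}$.
\end{fact}

\section{The logic $\bbL^\ci_\kappa$}

\begin{definition}\label{ci}
1) A \emph{filtration} of $M$ is a $\subseteq$-increasing sequence
$\bar A=\langle A_n:n<\omega\rangle$ of sets whose union is the universe of
$M$. A set or tuple is \emph{$\bar A$-bounded} if it lies in some $A_n$.

\noindent 2) For bounded $\bar a$ we define $(M,\bar A)\models\varphi[\bar a]$
by the usual induction, except that quantifiers range only over
$\bar A$-bounded tuples. The constant filtration gives ordinary satisfaction.

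\noindent 3) A sentence $\varphi$ is \emph{chain independent} if
$(M,\bar A)\models\varphi\Leftrightarrow M\models\varphi$ for all $M$ and
$\bar A$. The chain independent sentences of $\bbL^0_\kappa$ form
$\bbL^\ci_\kappa$, and those of $\bbL_{\kappa^+,\kappa}$ form
$\bbL^\ci_{\kappa^+,\kappa}$. Both logics use ordinary models and ordinary
satisfaction.
\end{definition}

\begin{definition}\label{un}
A sentence $\varphi\in\bbL_{\lambda^+,\lambda^+}$ is
\emph{$\lambda$-continuous} if
$M_0\models\varphi\Leftrightarrow\bigcup_{n<\omega}M_n\models\varphi$ for every
chain $M_0\prec_\lambda M_1\prec_\lambda\cdots$ of models in the vocabulary of
$\varphi$. Let $\bbL^\un_\kappa$ consist of the sentences which are
$\lambda$-continuous for some $\lambda<\kappa$.
\end{definition}

\begin{claim}\label{easy}
1) Every sentence of $\bbL_{\infty,\aleph_0}$ is chain independent.

\noindent 2) The logics $\bbL^\ci_\kappa$ and $\bbL^\ci_{\kappa^+,\kappa}$ are
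nice.

\noindent 3) $\bbL^\ci_\kappa\subseteq\bbL^\un_\kappa$.
\end{claim}

\begin{proof}
1) Finite tuples are bounded.

\noindent 2) Boolean operations, quantification of one variable and
substitution of atomic formulas commute with satisfaction in $(M,\bar A)$. The
relativization of $\varphi$ to $P$ holds in $(M,\bar A)$ iff $\varphi$ holds in
$M\rest P^M$ with the filtration $\langle A_n\cap P^M:n<\omega\rangle$.

\noindent 3) Let $\varphi\in\bbL_{\lambda^+,\lambda^+}$ be chain independent.
Let $M$ be the union of a $\prec_\lambda$-chain $\langle M_n:n<\omega\rangle$,
filtered by the universes $A_n$ of the $M_n$. By induction on the subformula
$\psi$ we have $(M,\bar A)\models\psi[\bar a]\Leftrightarrow
M_n\models\psi[\bar a]$ for $\bar a$ from $M_n$. Apply this to $\varphi$.
\end{proof}

One construction will give interpolation for both logics.

\begin{context}\label{context}
Until \ref{sep}, vocabularies are relational and we fix:
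\begin{enumerate}
\item[$(a)$] infinite cardinals $\theta_0\le\theta_1\le\cdots$, with
$\theta=\sum_n\theta_n$, $\mu_n=2^{\theta_n}$ and $\nu=\sum_n2^{\mu_n}$;
\item[$(b)$] a vocabulary $\tau$, which is the increasing union of sets
$\tau^n$ with $\tau^0=\emptyset$ and $|\tau^n|\le\theta_n$;
\item[$(c)$] pairwise disjoint sets $X_n,Y_n$ of size $\mu_n$, with
$I_n=\bigcup_{k<n}(X_k\cup Y_k)$ and $I=\bigcup_nI_n$;
\item[$(d)$] variables $z_i$ for $i\in I$; the tuples
$\bar x_n,\bar y_n,\bar z_n$ list those indexed by $X_n,Y_n,I_n$ respectively.
\end{enumerate}
\end{context}

\begin{definition}\label{tree}
1) A \emph{$\tau$-tree} is a rooted tree $T$ of height $\le\omega$ with at most
$\nu$ nodes. Each node $t$ of level $n$ is labelled by a consistent complete
quantifier free $\tau^n$-type $q_t(\bar z_n)$, and the labels increase along
the tree.

\noindent 2) The labels along an infinite branch describe a $\tau$-model, whose
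universe is $I$ modulo the equalities in the labels. We call it a \emph{branch
model} of $T$.

\noindent 3) For $t$ of level $n$ define, by induction on $\beta<\nu^+$,
\[
\sigma^\beta_t(\bar z_n)=\bigwedge q_t\ \wedge\ \bigwedge_{\gamma<\beta}
\forall\bar x_n\,\exists\bar y_n\bigvee
\{\sigma^\gamma_s(\bar z_{n+1}):s\text{ an immediate successor of }t\}.
\]
Let $\sigma^\beta(T)$ be the sentence so attached to the root.
\end{definition}

The sentence $\sigma^\beta(T)$ need not be chain independent. To correct this
we use a second tree, which follows $T$ with a delay.

\begin{definition}\label{plus}
1) The nodes of level $n$ of $T^+$ are the triples $(t,p,h)$ such that:
\begin{enumerate}
\item[$(a)$] $t\in T$ has level $n$, and $h:I_n\to\omega$;
\item[$(b)$] $p$ is a consistent complete quantifier free $\tau^n$-type in the
variables $z_i,z'_i$ $(i\in I_n)$, and it contains $q_t(\bar z'_n)$;
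\item[$(c)$] if $k<n$, $i\in I_k$ and $h(i)\le k$, then $p$ contains
$z_i=z'_j$ and $z'_i=z_{j'}$ for some $j,j'\in I_{k+1}$.
\end{enumerate}
The order is extension in each coordinate. The label of $(t,p,h)$ is the
restriction of $p$ to $\bar z_n$. Level $n$ has at most
$\nu\cdot2^{\mu_n}=\nu$ nodes, so $T^+$ is a $\tau$-tree.

\noindent 2) Let $T^{(0)}=T$, $T^{(k+1)}=(T^{(k)})^+$ and
$\Phi^\beta(T)=\bigvee_{k<\omega}\sigma^\beta(T^{(k)})$.
\end{definition}

\begin{cc}\label{transfer}
1) Every branch model of $T^+$ is isomorphic to a branch model of $T$.

\noindent 2) If $\bar A,\bar B$ are filtrations of $M$ and
$(M,\bar A)\models\sigma^\beta(T)$, then $(M,\bar B)\models\sigma^\beta(T^+)$.

\noindent 3) $\Phi^\beta(T)$ is chain independent.
\end{cc}

\begin{proof}
1) Along an infinite branch of $T^+$ the types $p$ describe one model. For each
$i\in I$ there is $k$ with $i\in I_k$ and $h(i)\le k$. So by clause $(c)$ the
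$z_i$ and the $z'_i$ list the same set. The $z'_i$ list a branch model of $T$.

\noindent 2) We prove the following by induction on $\beta$; the case of the
root is what we need.
\begin{enumerate}
\item[$\boxplus_\beta$] Let $(t,p,h)\in T^+$ have level $n$, and let
$(\bar c,\bar d)$ realize $p(\bar z_n,\bar z'_n)$ in $M$. Assume that $\bar c$
is $\bar B$-bounded, $\bar d$ is $\bar A$-bounded, and $c_i\in A_{h(i)}$,
$d_i\in B_{h(i)}$ for $i\in I_n$. If
$(M,\bar A)\models\sigma^\beta_t[\bar d]$, then
$(M,\bar B)\models\sigma^\beta_{(t,p,h)}[\bar c]$.
\end{enumerate}
The label holds of $\bar c$. So let $\gamma<\beta$ and a $\bar B$-bounded tuple
$\langle c_i:i\in X_n\rangle$ be given.

The set $\{c_i:i\in I_n,\ h(i)\le n\}$ lies in $A_n$ and has size $\le\mu_n$.
Choose an $\bar A$-bounded tuple $\langle d_i:i\in X_n\rangle$ whose range
contains it. By the assumption on $\bar d$ there are an $\bar A$-bounded
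$\langle d_i:i\in Y_n\rangle$ and an immediate successor $s$ of $t$ with
$(M,\bar A)\models\sigma^\gamma_s[\langle d_i:i\in I_{n+1}\rangle]$.

Similarly $\{d_i:i\in I_n,\ h(i)\le n\}$ lies in $B_n$. Choose a
$\bar B$-bounded tuple $\langle c_i:i\in Y_n\rangle$ whose range contains it.
Extend $h$ to $h'$ on $I_{n+1}$ so that $c_i\in A_{h'(i)}$ and
$d_i\in B_{h'(i)}$, and let $p'$ be the quantifier free $\tau^{n+1}$-type of
the two extended tuples. Then $(s,p',h')$ is an immediate successor of
$(t,p,h)$: clause $(c)$ holds for $k=n$ by our choices, and for $k<n$ it is
inherited. By $\boxplus_\gamma$ the formula $\sigma^\gamma_{(s,p',h')}$ holds
of $\langle c_i:i\in I_{n+1}\rangle$ in $(M,\bar B)$.

\noindent 3) By part (2), if the $k$-th disjunct holds under one filtration,
then the $(k+1)$-th holds under every filtration.
\end{proof}

Call a sentence \emph{small} if its vocabulary and its set of subformulas have
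size $\le\theta$, and the set of free variables of each subformula, as well as
each quantifier block, has size $\le\theta_n$ for some $n$.

\begin{claim}\label{records}
Let $\varphi$ be a small chain independent sentence whose vocabulary includes
$\tau$. There is a $\tau$-tree $R(\varphi)$ with the following properties. In
each $M\models\varphi$ certain tuples $\bar a\in{}^{I_n}M$ are called
\emph{closed}, and each closed tuple is assigned a node $r(\bar a)$ of level
$n$, so that:
\begin{enumerate}
\item[$(a)$] the empty tuple is closed, and every closed $\bar a$ realizes
$q_{r(\bar a)}$;
\item[$(b)$] for closed $\bar a\in{}^{I_n}M$ there is $w\subseteq M$ of size
$\le\mu_n$ such that every $\bar a'\in{}^{I_{n+1}}M$ which extends $\bar a$ and
has $w$ in its range is closed, with $r(\bar a')$ an immediate successor of
$r(\bar a)$;
\item[$(c)$] every branch model of $R(\varphi)$ is a reduct of a model of
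$\varphi$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Delta$ consist of the subformulas of $\varphi$, the formula $x=y$, and a
formula $P(x_0,x_1,\dots)$ with distinct variables for each predicate $P$.
Write $\Delta$ as an increasing union of sets $\Delta_n$ such that:
\begin{enumerate}
\item[$\bullet$] $\Delta_0=\emptyset$ and $|\Delta_n|\le\theta_n$;
\item[$\bullet$] each member of $\Delta_n$ has at most $\theta_n$ free
variables, and its initial quantifier block, if any, has size $\le\theta_n$;
\item[$\bullet$] for $n>0$, $\Delta_n$ contains the chosen formulas for
equality and for the members of $\tau^n$.
\end{enumerate}
An \emph{$n$-instance} is a pair $(\psi,s)$ where $\psi\in\Delta_n$ and $s$
maps the free variables of $\psi$ into $I_n$. There are at most
$\mu_n^{\theta_n}=\mu_n$ of them. A tuple $\bar a\in{}^{I_n}M$ gives each
$n$-instance a truth value in $M$.

Call $\bar a$ closed if, for every $k<n$, every true $k$-instance of an
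existential formula has a witnessing tuple inside $\{a_i:i\in I_{k+1}\}$. The
\emph{record} $r(\bar a)$ consists of $n$, the truth values of the
$n$-instances, and a tag for each false $n$-instance of a conjunction. The tag
is the least $m$ such that some false conjunct belongs to $\Delta_m$. So there
are at most $2^{\mu_n}$ records of level $n$.

Let $R(\varphi)$ consist of the empty record and the records of closed tuples
in models of $\varphi$, ordered by restriction and labelled by their quantifier
free $\tau^n$-parts. Clause $(a)$ is clear. For clause $(b)$, let $w$ collect
witnesses for the true existential $n$-instances.

For clause $(c)$, fix an infinite branch. It gives a truth value to every
instance. The atomic instances describe a model $N=\{a_i:i\in I\}$ in the
vocabulary of $\varphi$, whose $\tau$-reduct is the branch model. Let
$A_n=\{a_i:i\in I_n\}$. Every bounded assignment has the form
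$x\mapsto a_{s(x)}$ with $s$ into some $I_n$. We show by induction on $\psi$:
\begin{enumerate}
\item[$(*)$] $\psi$ holds in $(N,\bar A)$ under $x\mapsto a_{s(x)}$ iff
$(\psi,s)$ is recorded as true.
\end{enumerate}
[Why? Every node of the branch is the record of a closed tuple in an actual
model, and any finitely many instances occur together at some node. This
handles atomic formulas and negations. It also shows that all conjuncts of a
conjunction recorded as true are recorded as true. If a conjunction is recorded
as false with tag $m$, then a late enough node records a false conjunct from
$\Delta_m$.

If a $k$-instance of $\exists\bar y\,\psi$ is recorded as true, take a node of
level $n>k$ with $\psi\in\Delta_n$. By closedness it records as true a
witnessing instance of $\psi$ with values in $I_{k+1}$, and this gives a
bounded witness. Conversely, a bounded witness gives an instance of $\psi$
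which is recorded as true by the induction hypothesis. A node containing both
instances then records $\exists\bar y\,\psi$ as true.]

As $\varphi$ is recorded as true, $(N,\bar A)\models\varphi$. By chain
independence $N\models\varphi$.
\end{proof}

\begin{theorem}\label{sep}
Let $\varphi_1,\varphi_2$ be small chain independent sentences with no common
model, whose vocabularies intersect in $\tau$. Then for $T=R(\varphi_1)$ and
some $\alpha<\nu^+$ we have
$\varphi_1\models\Phi^\alpha(T)\models\neg\varphi_2$.
\end{theorem}

\begin{proof}
First,
\begin{enumerate}
\item[$(*)_1$] if $M\models\varphi_1$ and $\bar a$ is closed for $\varphi_1$,
then $M\models\sigma^\beta_{r(\bar a)}[\bar a]$ for all $\beta<\nu^+$.
\end{enumerate}
[Why? Induct on $\beta$. Whatever value $\bar x_n$ takes, let $\bar y_n$ cover
the set $w$ of \ref{records}$(b)$.]

So $\varphi_1\models\Phi^\beta(T)$ for every $\beta<\nu^+$.

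For $k<\omega$ let $U_k$ be the tree of pairs
$(t,r)\in T^{(k)}\times R(\varphi_2)$ whose coordinates have the same level and
the same label. By \ref{transfer}(1) and \ref{records}$(c)$, an infinite branch
of $U_k$ would give a $\tau$-model which expands both to a model of $\varphi_1$
and to a model of $\varphi_2$. The vocabularies meet in $\tau$, so this would
give a common model. Hence $U_k$ is well founded, and its rank is $<\nu^+$ as
$|U_k|\le\nu$. Choose $\alpha<\nu^+$ above all these ranks. Now
\begin{enumerate}
\item[$(*)_2$] if $M\models\varphi_2$, $\bar a\in{}^{I_n}M$ is closed for
$\varphi_2$, $t\in T^{(k)}$ has level $n$ and
$M\models\sigma^\beta_t[\bar a]$, then $(t,r(\bar a))$ belongs to $U_k$ and has
rank $\ge\beta$.
\end{enumerate}
[Why? Both labels are the type of $\bar a$. Given $\gamma<\beta$, let
$\bar x_n$ cover the set $w$ of \ref{records}$(b)$. The formula
$\sigma^\beta_t$ supplies a value of $\bar y_n$ and a successor of $t$. By
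induction these give a successor of $(t,r(\bar a))$ of rank $\ge\gamma$.]

So no $\sigma^\alpha(T^{(k)})$ holds in a model of $\varphi_2$.
\end{proof}

\begin{conclusion}\label{exist}
Let $\kappa$ be an uncountable strong limit cardinal.

\noindent 1) $\bbL^\ci_\kappa$ is a $\kappa$-Craig logic.

\noindent 2) If $\cf(\kappa)=\aleph_0$, then $\bbL^\ci_{\kappa^+,\kappa}$ has
interpolation. With \ref{easy}, this proves Theorem \ref{C}.
\end{conclusion}

\begin{proof}
Let $\varphi\models\varphi'$ be chain independent sentences, each taken in the
vocabulary of the symbols it mentions. Replace function symbols and constants
by their graphs, and add to each of $\varphi$ and $\neg\varphi'$ the first
order axioms saying that its new predicates are graphs. Only finite quantifiers
are introduced, so we get chain independent sentences $\varphi_1,\varphi_2$
with no common model. A chain independent sentence separating them translates
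back to a chain independent interpolant.

For (1), choose $\theta<\kappa$ with
$\varphi_1,\varphi_2\in\bbL_{\theta^+,\theta^+}$ and let $\theta_n=\theta$ for
all $n$. Then $\nu=2^{2^\theta}<\kappa$ and
$\Phi^\alpha(T)\in\bbL_{\nu^+,\nu^+}$.

For (2), let $\theta_n<\kappa$ increase to $\kappa$. A sentence of
$\bbL_{\kappa^+,\kappa}$ has at most $\kappa$ subformulas, each with fewer than
$\kappa$ free variables, so it is small. Here $\mu_n<\kappa$ and $\nu=\kappa$,
so $\Phi^\alpha(T)\in\bbL_{\kappa^+,\kappa}$.

In both cases \ref{transfer}(3) and \ref{sep} finish the proof.
\end{proof}

\begin{remark}
Taking $\varphi_2=\neg\varphi_1$ shows that, in relational vocabularies, every
sentence of these logics is equivalent to some $\Phi^\alpha(T)$. Conversely
every $\Phi^\alpha(T)$ is chain independent, whatever $T$ is. This is a normal
form with no semantic side condition, though it is not the generative syntax
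sought in \cite{KVV}.
\end{remark}

\section{Serious consequences of interpolation}

In this section $\kappa$ is uncountable and $\cL$ is a $\kappa$-Craig logic.
``Projective'' refers to $\cL$. The predicate $W$ is unary, and $\lhd$ and $E$
are binary.

\begin{claim}\label{nowo}
No sentence $\psi\in\cL$ has both of the following properties:
\begin{enumerate}
\item[$(a)$] in every model of $\psi$, $\lhd$ well orders $W$;
\item[$(b)$] for every $\gamma<\kappa$, $\psi$ has a model of cardinality
$\ge\beth_\gamma$ in which $W$ has order type $\ge\gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose $\psi$ has them. Consider models with new unary predicates $U_1,U_2$
and binary predicates $R_1,R_2$. Let $K_1$ be the class of those with
$(U_1,R_1)\cong(U_2,R_2)$. Let $K_2$ be the class of those which can be
expanded to a model of $\psi$ carrying:
\begin{enumerate}
\item[$\bullet$] a set $S$ with an extensional relation $\varepsilon$;
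\item[$\bullet$] a map $f:S\to W$ such that
$x\mathrel{\varepsilon}y\Rightarrow f(x)\lhd f(y)$;
\item[$\bullet$] isomorphisms of $(U_1,R_1)$ and $(U_2,R_2)$ onto two different
$\varepsilon$-transitive subsets of $(S,\varepsilon)$.
\end{enumerate}
Both classes are projective. They are disjoint, since $(S,\varepsilon)$ is well
founded by $(a)$ and different transitive sets are not $\in$-isomorphic. So
some $\chi\in\bbL_{\lambda^+,\lambda^+}$ with $\lambda<\kappa$ separates them.
Let $\gamma<\lambda^+$ be its quantifier rank.

Let $\alpha=\omega+\lambda+\gamma+1$, so $\alpha+1<\kappa$ and
$|V_\alpha|\ge\beth_{\gamma+1}(\lambda)$. There are $2^{|V_\alpha|}$ transitive
sets $V_\alpha\cup\{x\}$ with $x\in V_{\alpha+1}\setminus V_\alpha$. By
\ref{facts}(4), two different ones $A,B$ satisfy
$(A,\in)\equiv^\lambda_\gamma(B,\in)$.

Take a model $Q$ as in $(b)$ for $\alpha+1$, so $\|Q\|>|V_\alpha|$. On its
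universe put disjoint copies of $(A,\in)$ and $(B,\in)$ as $(U_1,R_1)$ and
$(U_2,R_2)$. The result is in $K_2$: take for $S$ a copy of $A\cup B$, and let
$f$ be the rank function. Using a second copy of $A$ in place of $B$ gives a
member of $K_1$. In both models the complement of $U_1\cup U_2$ has size
$\|Q\|$. Playing on the three parts separately, we see that the two models are
$\equiv^\lambda_\gamma$-equivalent. This contradicts the choice of $\chi$.
\end{proof}

\begin{conclusion}\label{succ}
If $\cf(\lambda)>\aleph_0$, then there is no $\lambda^+$-Craig logic.
\end{conclusion}

\begin{proof}
Let $\psi\in\bbL_{\lambda^+,\aleph_0}$ say that $\lhd$ linearly orders
$W=\{c_i:i<\lambda\}$, and that for each $\xi<\lambda$ the set $\{c_i:i<\xi\}$
is well ordered in a type $<\lambda$. Every countable subset of $W$ lies in one
of these sets, so \ref{nowo}$(a)$ holds. For each ordinal in
$[\lambda,\lambda^+)$ there are arbitrarily large models of $\psi$ in which $W$
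has that order type, so \ref{nowo}$(b)$ holds too.
\end{proof}

\emph{For the rest of the section $\kappa$ is a strong limit cardinal.}

\begin{definition}
Let $Q$ be a model whose vocabulary contains $E$, and for $b\in Q$ let
$E_b=\{a\in Q:a\mathrel{E}b\}$.

\noindent 1) For infinite $\mu$, $Q$ is \emph{$\mu$-full} if $\{E_b:b\in Q\}$
is the family of all subsets of $Q$ of size $\le\mu$. This implies
$\|Q\|>\mu$. Every infinite set of cardinality $\rho=\rho^\mu$ carries a
$\mu$-full relation.

\noindent 2) A linear order $<$ of the universe of $Q$ is \emph{$E$-bounded} if
every set $\{y:y\le x\}$ is contained in some $E_b$. This is a first order
condition.
\end{definition}

A large $\mu$-full model has no $E$-bounded order, but suitable elementary
submodels of it do. The next claim exploits this. What matters is that $\mu$ is
chosen only after the interpolant is known.

\begin{cc}\label{engine}
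Assume:
\begin{enumerate}
\item[$(a)$] $E\in\tau$, $|\tau|<\kappa$, $\psi\in\cL(\tau)$, and $K$ is a
projective class of $\tau$-models;
\item[$(b)$] $\eta\in\cL(\{<\})$ holds in the ordinal $((2^\lambda)^+,<)$ for
arbitrarily large $\lambda<\kappa$;
\item[$(c)$] no model of $\psi$ which belongs to $K$ has an $E$-bounded order
satisfying $\eta$.
\end{enumerate}
Then some $\chi\in\cL(\tau)$ is false in every member of $K$ and, for every
large enough $\mu<\kappa$, true in every $\mu$-full model of $\psi$.
\end{cc}

\begin{proof}
Let $K'$ be the class of models of $\psi$ which have an $E$-bounded order
satisfying $\eta$. It is projective and disjoint from $K$. Let
$\chi\in\cL(\tau)$ be true on $K'$ and false on $K$. Choose $\lambda<\kappa$ as
in $(b)$ so large that $|\tau|\le\lambda$ and
$\psi,\chi\in\bbL_{\lambda^+,\lambda^+}$. Put $\rho=2^\lambda$.

Let $\mu\ge\rho$ and let $Q$ be a $\mu$-full model of $\psi$. Using
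\ref{facts}(1) and $\|Q\|>\rho$, choose $Q_i,b_i$ by induction on $i<\rho^+$
so that:
\begin{enumerate}
\item[$\bullet$] $Q_i\prec_\lambda Q$ has cardinality $\rho$;
\item[$\bullet$] $Q_i$ properly contains $\bigcup_{j<i}(Q_j\cup\{b_j\})$;
\item[$\bullet$] $E_{b_i}$ is the universe of $Q_i$.
\end{enumerate}
The union $Q'$ has cardinality $\rho^+$, and $Q'\prec_\lambda Q$ by
\ref{facts}(2). Well order $Q'$ in type $\rho^+$. Each set $\{y:y\le x\}$ has
size $\le\rho$, so it lies in some $Q_i=E_{b_i}$, and $b_i\in Q'$. Thus the
order is $E$-bounded in $Q'$, and it satisfies $\eta$. As $Q'\models\psi$, we
get $Q'\in K'$. Hence $Q'\models\chi$, and so $Q\models\chi$.
\end{proof}

The first consequence is a strong undefinability of well ordering.

\begin{conclusion}\label{sudwo}
Let $\psi\in\cL(\tau)$, where $E,W,\lhd\in\tau$ and $|\tau|<\kappa$, and let
$\eta$ be as in \ref{engine}$(b)$. Assume that for every large enough
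$\mu<\kappa$ and every $\gamma<\kappa$, $\psi$ has a $\mu$-full model of
cardinality $\ge\beth_\gamma$ in which $(W,\lhd)$ is a well ordering of type
$\ge\gamma$. Then some model of $\psi$ has both:
\begin{enumerate}
\item[$(\alpha)$] an infinite $\lhd$-decreasing sequence in $W$;
\item[$(\beta)$] an $E$-bounded order of cofinality $\aleph_0$ satisfying
$\eta$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Suppose not. Let $K$ be the class of $\tau$-models with a $\lhd$-decreasing
$\omega$-sequence in $W$ which is not contained in any $E_b$. This class is
projective, by naming the sequence with constants. An $E$-bounded order on a
member of $K$ has an unbounded countable subset, so it has cofinality
$\aleph_0$. Hence \ref{engine}$(c)$ holds. Let $\chi$ be given by
\ref{engine}, and fix a large enough $\mu<\kappa$.

Let $\psi^*$ be the conjunction of $\chi$ and the sentence of
$\bbL_{\mu^{++},\aleph_0}$ saying that $\lhd$ linearly orders $W$ and that each
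$E_b\cap W$ is well ordered in a type $<\mu^+$. A model of $\psi^*$ is not in
$K$, so a decreasing $\omega$-sequence in $W$ would lie in some $E_b$, which is
impossible. Thus $\psi^*$ satisfies \ref{nowo}$(a)$. The $\mu$-full models in
the assumption satisfy $\psi^*$, which gives \ref{nowo}$(b)$. This is a
contradiction.
\end{proof}

The second consequence is a substitute for Shelah's covering sentence.

\begin{claim}\label{cover}
For every uncountable $\theta<\kappa$ there is
$\mathrm{cov}_\theta\in\cL(\{E\})$ such that:
\begin{enumerate}
\item[$(a)$] in every model of $\mathrm{cov}_\theta$, each set of size
$\le\theta$ is covered by countably many sets $E_b$;
\item[$(b)$] for every large enough $\mu<\kappa$, each $\mu$-full model
satisfies $\mathrm{cov}_\theta$.
\end{enumerate}
\end{claim}

\begin{proof}
The linear orders of cofinality $\aleph_0$ form a projective class, and so do
those with cofinality in $[\aleph_1,\theta]$: name a cofinal sequence by
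constants. Let $\eta\in\cL(\{<\})$ be true on the first class and false on the
second. Then
\begin{enumerate}
\item[$(*)$] $\eta$ holds in $((2^\lambda)^+,<)$ for every large enough
$\lambda<\kappa$.
\end{enumerate}
[Why? Otherwise \ref{sudwo} applies to $\neg\eta$, with $\psi$ a valid
sentence. It yields an order of cofinality $\aleph_0$ satisfying $\neg\eta$,
against the choice of $\eta$.]

Let $K$ be the class of $\{E\}$-models in which $(a)$ fails. It is projective.
Indeed, add constants $c_i$ $(i<\theta)$, and say in
$\bbL_{(2^\theta)^+,\aleph_0}$ that for each way of writing
$\theta=\bigcup_{n<\omega}u_n$ there is $n$ such that no $E_b$ contains
$\{c_i:i\in u_n\}$.

An order satisfying $\eta$ has cofinality $\le\aleph_0$ or $>\theta$. If such
an order is $E$-bounded, then in the first case countably many $E_b$ cover the
whole model. In the second case each set of size $\le\theta$ lies in a single
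$E_b$. So no member of $K$ has such an order. Now apply \ref{engine} with
$\psi$ a valid sentence.
\end{proof}

\begin{theorem}[Minimality]\label{min}
$\bbL^\un_\kappa\le\cL$.
\end{theorem}

\begin{proof}
Let $\varphi$ be $\lambda$-continuous, where $\lambda<\kappa$, and let $\tau$
be its vocabulary. Put $\theta=2^\lambda$, and choose $\mu=\mu^\lambda<\kappa$
large enough for \ref{cover}$(b)$.

Let $K_\varphi$ be the class of $\tau$-models $M$ which carry a relation $E$
satisfying $\mathrm{cov}_\theta$ and a set $D\subseteq M$ such that:
\begin{enumerate}
\item[$(i)$] for $d\in D$, $E_d$ is the universe of a submodel $M_d$ of
cardinality $\le\mu$, and $M_d\models\varphi$;
\item[$(ii)$] if $d,e\in D$ and $E_d\subseteq E_e$, then
$M_d\prec_\lambda M_e$;
\item[$(iii)$] for all $b,b'\in M$ there is $d\in D$ with
$E_b\cup E_{b'}\subseteq E_d$.
\end{enumerate}

\smallskip
\noindent $(*)_1$\quad $K_\varphi$ is projective.

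\noindent [Why? Add unary functions $F_i$ $(i<\mu)$ with
$E_d=\{F_i(d):i<\mu\}$ for $d\in D$. Then $(i)$ and $(ii)$ are conditions on
the quantifier free $\tau$-type of $\langle F_i(d),F_i(e):i<\mu\rangle$. There
are at most $2^\mu$ such types, so these conditions can be written in
$\bbL_{(2^\mu)^+,\aleph_0}$.]

\smallskip
\noindent $(*)_2$\quad Every infinite model $M$ of $\varphi$ with
$\|M\|^\mu=\|M\|$ is in $K_\varphi$.

\noindent [Why? Take $E$ to be $\mu$-full, and let $D$ be the set of $d$ such
that $E_d$ is the universe of a $\prec_\lambda$-submodel of $M$. Use
\ref{facts}(1),(2).]

\smallskip
\noindent $(*)_3$\quad Every $M\in K_\varphi$ satisfies $\varphi$.

\noindent [Why? The $M_d$ form a $\prec_\lambda$-directed family, and each set
of size $\le\theta$ is covered by countably many of them. By induction on $n$
choose the following, omitting the terms with index $-1$:
\begin{enumerate}
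\item[$\bullet$] $N_n\prec_\lambda M$ of cardinality $\le\theta$, containing
$N_{n-1}\cup P_{n-1}$;
\item[$\bullet$] $d(n,k)\in D$ for $k<\omega$, with
$N_n\subseteq\bigcup_kM_{d(n,k)}$;
\item[$\bullet$] $d(n)\in D$ such that $M_{d(n)}$ contains $M_{d(n-1)}$ and all
$M_{d(i,k)}$ with $i,k\le n$;
\item[$\bullet$] $P_n\prec_\lambda M_{d(n)}$ of cardinality $\le\theta$,
containing $P_{n-1}\cup(N_n\cap M_{d(n)})$.
\end{enumerate}
By \ref{facts}(2) both $\langle N_n\rangle$ and $\langle P_n\rangle$ are
$\prec_\lambda$-chains. They have the same union, since
$P_n\subseteq N_{n+1}$, and $N_i\cap M_{d(i,k)}\subseteq P_n$ for $n\ge i,k$.
Now $P_0\models\varphi$, so by continuity the union satisfies $\varphi$. By
continuity again $N_0\models\varphi$, and hence $M\models\varphi$.]

\smallskip
The same holds for $\neg\varphi$. So some $\chi\in\cL(\tau)$ is true on
$K_\varphi$ and false on $K_{\neg\varphi}$. By $(*)_2$ it agrees with $\varphi$
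on all infinite models $M$ with $\|M\|^\mu=\|M\|$.

It remains to treat the other cardinalities. Choose $\lambda'\in[\mu,\kappa)$
with $\chi\in\bbL_{\lambda'^+,\lambda'^+}$ and let $\rho=2^{\lambda'}$. A model
of cardinality $\ge\rho$ has a $\prec_{\lambda'}$-submodel of cardinality
$\rho=\rho^\mu$. Hence $\chi$ and $\varphi$ agree on all models of cardinality
$\ge\rho$.

The models of $\chi$ of cardinality $\ge\rho$ form a projective class: add
$\rho$ distinct constants. So do the models of $\varphi$ of cardinality
$\le\rho$: list the universe by $\rho$ constants, and take the disjunction of
the at most $2^\rho$ possible diagrams. The union of these two classes is the
class of all models of $\varphi$, which is therefore projective. The same is
true of $\neg\varphi$. A sentence of $\cL$ separating the two is equivalent to
$\varphi$.
\end{proof}

\begin{theorem}[Maximality]\label{max}
If $\kappa=\beth_\kappa$, then $\cL\le\bbL^\un_\kappa$.
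\end{theorem}

\begin{proof}
Suppose that $\varphi\in\cL(\tau)$ is not $\lambda$-continuous for any
$\lambda<\kappa$, where $\tau$ is the set of symbols it mentions. Consider
models $Q$ which carry two $\tau$-models $Q^1,Q^2$ on the whole universe, in
disjoint copies of $\tau$. They also carry $E,W,\lhd$, unary predicates $P_n$
$(n<\omega)$, a binary predicate $J$ and a ternary predicate $G$. Write
$g_a=\{(x,y):G(a,x,y)\}$. Let $\psi\in\cL$ say:
\begin{enumerate}
\item[$(a)$] exactly one of $Q^1,Q^2$ satisfies $\varphi$;
\item[$(b)$] the $P_n$ increase, and their union is the universe;
\item[$(c)$] for each $w\in W$ there is $a$ with $J(w,a)$; and whenever
$J(w,a)$ holds, $g_a$ is a partial isomorphism from $Q^1$ to $Q^2$, that is, a
one-to-one partial map preserving the unnested atomic formulas and their
negations;
\item[$(d)$] if $J(w,a)$, $v\in W$, $v\lhd w$, $b\in Q$ and $n<\omega$, then
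there is $a'$ with $J(v,a')$ such that $g_{a'}$ extends $g_a$, its domain
contains $E_b$, and its range contains $E_b\cap P_n$.
\end{enumerate}
Clauses $(b)$--$(d)$ are in $\bbL^{-1}_\kappa$.

\smallskip
\noindent $(*)_1$\quad No model of $\psi$ has both an infinite
$\lhd$-decreasing sequence in $W$ and an $E$-bounded order of cofinality
$\aleph_0$.

\noindent [Why? Let $\langle w_n\rangle$ be $\lhd$-decreasing, let
$\langle x_n\rangle$ be increasing and cofinal, and let
$E_{b_n}\supseteq\{y:y\le x_n\}$. By $(c)$ and $(d)$ choose $a_n$ with
$J(w_n,a_n)$ so that $g_{a_{n+1}}$ extends $g_{a_n}$, has $E_{b_n}$ in its
domain, and has $E_{b_n}\cap P_n$ in its range. By $(b)$ the union of these
maps is an isomorphism of $Q^1$ onto $Q^2$. This contradicts $(a)$.]

\smallskip
\noindent $(*)_2$\quad Let $\mu,\gamma<\kappa$, where
$\varphi\in\bbL_{\mu^+,\mu^+}$. Then $\psi$ has a $\mu$-full model of
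cardinality $\ge\beth_\gamma$ in which $(W,\lhd)$ has order type $\gamma$.

\noindent [Why? Let $\lambda=\beth_{2\cdot\gamma+1}(\mu)$ and $\rho=2^\lambda$.
Both are $<\kappa$; this is where we use $\kappa=\beth_\kappa$. Since $\varphi$
is not $\rho$-continuous, there is a $\prec_\rho$-chain
$\langle M_n:n<\omega\rangle$ whose union $N$ disagrees with $M_0$ on
$\varphi$. By \ref{facts}(3), $\|M_0\|>\rho$.

Expand $N$ by predicates for the $M_n$, and take a $\prec_\lambda$-submodel
$N'$ of the expansion which has cardinality $\rho$ and contains $\rho$ elements
of $M_0$. Relativizing formulas gives $N'\cap M_n\prec_\lambda M_n$. So,
replacing $N$ by $N'$ and $M_n$ by $N'\cap M_n$, we may assume that
$\langle M_n\rangle$ is a $\prec_\lambda$-chain of models of cardinality $\rho$
whose union $N$ disagrees with $M_0$ on $\varphi$.

For $\beta<\gamma$ let $\mathcal F_\beta$ be the set of partial maps
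$\bar a\mapsto\bar b$ of size $\le\mu$ from $M_0$ into some $M_n$ such that
\[
(M_0,\bar a)\equiv^\mu_{2\cdot\beta}(M_n,\bar b).
\]
By \ref{facts}(4) and the choice of $\lambda$, this condition does not depend
on which $M_n$ containing $\bar b$ is used. In particular the empty map is in
each $\mathcal F_\beta$. Suppose that $f\in\mathcal F_\beta$ and
$\beta'<\beta$, and that $X\subseteq M_0$ and $Y\subseteq M_n$ have size
$\le\mu$. Increase $n$ so that $M_n$ contains the range of $f$. As
$2\cdot\beta'+2\le2\cdot\beta$, two moves of the game extend $f$ to a member of
$\mathcal F_{\beta'}$ with $X$ in its domain and $Y$ in its range.

Now let $Q^2=N$, let $P_n$ be the universe of $M_n$, and let $Q^1$ be a copy of
$M_0$ on the universe of $N$. Take $(W,\lhd)$ of type $\gamma$. Since
$\rho^\mu=\rho$, we can take $E$ to be $\mu$-full, and we can list all the maps
above, transported to $Q^1$, as the $g_a$. Let $J(w,a)$ mean that $w$ is the
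$\beta$-th element of $W$ and $g_a$ comes from $\mathcal F_\beta$. This is a
model of $\psi$ of cardinality $\rho\ge\beth_\gamma$.]

\smallskip
By $(*)_2$ we can apply \ref{sudwo} to $\psi$, with $\eta$ a valid sentence.
The result contradicts $(*)_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{D}]
Let $\kappa$ be an uncountable strong limit. By \ref{easy} and \ref{exist},
$\bbL^\ci_\kappa$ is a nice $\kappa$-Craig logic. By \ref{easy}(3) and
\ref{min}, every $\kappa$-Craig logic $\cL$ satisfies
\[
\bbL^\ci_\kappa\le\bbL^\un_\kappa\le\cL.
\]
This proves Theorem \ref{B}. Taking $\cL=\bbL^\ci_\kappa$ also gives
$\bbL^\ci_\kappa\equiv\bbL^\un_\kappa$.

If $\kappa=\beth_\kappa$, then by \ref{max} every $\kappa$-Craig logic is
equivalent to $\bbL^\un_\kappa$. By Shelah's theorem $\bbL^1_\kappa$ is one of
them. This proves Theorem \ref{A}, and shows that
$\bbL^1_\kappa\equiv\bbL^\ci_\kappa\equiv\bbL^\un_\kappa$.

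Finally assume GCH. Limit cardinals are covered by Theorem \ref{B}, and
successors of singular cardinals of cofinality $\aleph_0$ by Theorem \ref{C}.
For $\kappa=\aleph_1$, the logic $\bbL_{\aleph_1,\aleph_0}$ has interpolation
by Lopez-Escobar \cite{LE}. All other successors are excluded by \ref{succ}.
\end{proof}

\begin{remark}
The proofs remain valid if ``$<\kappa$'' is read as ``is an ordinal''. So, among
the logics closed under $\neg$ and $\wedge$, exactly one logic between
$\bbL_{\infty,\aleph_0}$ and $\bbL_{\infty,\infty}$ has interpolation. That is,
\cite[Problem 1.3]{Sh} has a unique solution.
\end{remark}

\section{Every Craig logic is strong}

The following examples are versions of those given for $\bbL^1_\kappa$ in
\cite[\S4]{Sh}. By minimality, no $\kappa$-Craig logic can avoid them.

\begin{theorem}\label{up}
Let $\kappa$ be an uncountable strong limit, and let $\cL$ be a $\kappa$-Craig
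logic.

\noindent 1) Some sentence of $\cL$ has a model in every infinite cardinality
$\lambda=\lambda^{\aleph_1}$, but has no model of cardinality $\lambda$ when
$\lambda>\cf(\lambda)=\aleph_1$.

\noindent 2) Some sentence of $\cL$ has a model of infinite cardinality
$\lambda$ iff $\lambda\nrightarrow(\aleph_1)^{<\omega}_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{B} it suffices to find chain independent sentences of
$\bbL^0_\kappa$. Under any filtration, a set of regular uncountable cardinality
has a bounded subset of the same cardinality. This makes both sentences below
chain independent.

\noindent 1) Take the sentence saying that no $E_b$ contains $\aleph_2$
distinct elements, and that for any distinct $x_i$ $(i<\omega_1)$,
\[
\exists b\bigvee_{u\in[\omega_1]^{\aleph_1}}\ \bigwedge_{i\in u}
x_i\mathrel{E}b.
\]
It holds in every $\aleph_1$-full model. Suppose that it has a model of
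cardinality $\lambda>\cf(\lambda)=\aleph_1$. Write the universe as an
increasing union of sets $B_i$ $(i<\omega_1)$ of size $<\lambda$. Each set
$\bigcup_{b\in B_i}E_b$ has size $<\lambda$, so we can choose distinct
$x_i\notin\bigcup_{b\in B_i}E_b$. Then each $E_b$ contains only countably many
$x_i$, a contradiction.

\noindent 2) Use an $n$-place predicate $R_n$ for each $n\ge1$. Say that each
$R_n$ is symmetric, and that there is no set of $\aleph_1$ elements on which,
for every $n$, $R_n$ is constant on the $n$-tuples of distinct elements.
\end{proof}

\begin{discussion}\label{updisc}
The upward LST theorem says that a sentence with a large enough model has a
model in every larger cardinality. By \ref{up}(1) this fails, in ZFC, for every
$\kappa$-Craig logic. So the answer to $\bullet_2$ is negative.

One may ask for less: that a sentence with a model of cardinality $\ge\kappa$
has arbitrarily large models. By Theorem \ref{A}, for $\kappa=\beth_\kappa$
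this is a question about $\bbL^1_\kappa$ alone, and the answer depends on
$\kappa$. It is negative by \ref{up}(2) if the least $\lambda$ with
$\lambda\to(\aleph_1)^{<\omega}_2$ exists and exceeds $\kappa$. It is positive
if $\kappa$ is strongly compact, since then $\bbL_{\kappa,\kappa}$ itself has
the property.
\end{discussion}

\begin{question}
1) Let $\kappa<\beth_\kappa$ be an uncountable strong limit, for example
$\beth_\omega$. Is $\bbL^\ci_\kappa$ the only $\kappa$-Craig logic? Is the
logic of Theorem \ref{C} the only one in its interval with interpolation?

\noindent 2) Can a $\kappa$-Craig logic exist when $\kappa>\aleph_1$ is neither
a strong limit nor the successor of a strong limit of cofinality $\aleph_0$? By
Theorem \ref{D} this would need a failure of GCH.
\end{question}

\begin{thebibliography}{KVV}

\bibitem[Cu]{Cu} E. Cunningham, \emph{Chain models: applications of consistency
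properties and back-and-forth techniques in infinite-quantifier languages}, in:
Infinitary Logic: In Memoriam Carol Karp, Lecture Notes in Math. 492, Springer,
1975.

\bibitem[Di]{Di} M. A. Dickmann, \emph{Large Infinitary Languages},
North-Holland, 1975.

\bibitem[DM]{DM} V. Dimonte and L. Motto Ros, \emph{Generalized descriptive set
theory at singular cardinals of countable cofinality}, arXiv:2511.16188.

\bibitem[DV]{DV} M. D\v{z}amonja and J. V\"a\"an\"anen, \emph{Chain logic and
Shelah's infinitary logic}, Israel J. Math. 245 (2021); arXiv:1908.01177.

\bibitem[GH]{GH} R. Gostanian and K. Hrb\'a\v{c}ek, \emph{On the failure of the
weak Beth property}, Proc. Amer. Math. Soc. 58 (1976).

\bibitem[Gr]{Gr} J. Gregory, \emph{Beth definability in infinitary languages},
J. Symbolic Logic 39 (1974).

\bibitem[KVV]{KVV} S. Kivim\"aki, J. V\"a\"an\"anen and A. Villaveces,
\emph{Cartagena logic}, arXiv:2108.13495.

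\bibitem[Li]{Li} P. Lindstr\"om, \emph{On extensions of elementary logic},
Theoria 35 (1969), 1--11.

\bibitem[LE]{LE} E. G. K. Lopez-Escobar, \emph{An interpolation theorem for
denumerably long formulas}, Fund. Math. 57 (1965), 253--272.

\bibitem[Ma]{Ma} J. Malitz, \emph{Infinitary analogs of theorems from first
order model theory}, J. Symbolic Logic 36 (1971), 216--228.

\bibitem[Sh]{Sh} S. Shelah, \emph{Nice infinitary logics}, J. Amer. Math. Soc.
25 (2012), 395--427; arXiv:1005.2806.

\bibitem[Va]{Va} J. V\"a\"an\"anen, \emph{Interpolation in model theory},
arXiv:2507.19097.

\bibitem[VV]{VV} J. V\"a\"an\"anen and B. Veli\v{c}kovi\'c, \emph{On some
infinitary logics}, arXiv:2402.13344.

\bibitem[Vt]{Vt} R. Vaught, \emph{Descriptive set theory in
$L_{\omega_1\omega}$}, in: Cambridge Summer School in Mathematical Logic,
Lecture Notes in Math. 337, Springer, 1973.

\end{thebibliography}

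\end{document}
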